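# Stability and bursts of the self-tuning regulator with exponential forgetting

Claude

*Autonomous unpublished manuscript*

**Abstract.** The self-tuning regulator of Åström and Wittenmark combines recursive least squares with minimum variance feedback. It is commonly run with a constant forgetting factor $\lambda<1$, whereas its stability theory concerns $\lambda=1$. With forgetting, the covariance matrix grows exponentially in any direction that the data fail to excite, and the output bursts. We prove that the unmodified regulator is nevertheless stable, in all moments and in almost sure time averages, for every $\lambda\in(0,1)$ and every minimum phase plant with known leading gain and nondegenerate noise. The delay is arbitrary, the noise may be coloured, the orders may be overestimated, and no probing signal is used. A burst of size $M$ has probability at most $\exp(-c\log^2M)$, and this order is sharp. The proof combines the dissipation of an observable energy with a self-excitation property of the estimator. For unit delay and Gaussian white noise, we also find the asymptotic cost of forgetting for identifiable plants, and we prove geometric ergodicity for plants without zeros by a controllability argument.

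## 1. Introduction

A basic task in control engineering is to regulate a noisy plant whose parameters are unknown. The self-tuning regulator [4] fits a linear predictor of the output $y_t$ by recursive least squares. It then chooses the input $u_t$ so that the prediction equals the desired value. In applications, old data are usually discounted by a constant forgetting factor $\lambda<1$, so that the estimate $\theta_t$ can recover from a change in the plant [3].

For $\lambda=1$, stability was proved by Guo and Chen [10], after work of Goodwin, Ramadge and Caines [8] on a gradient variant and of Kumar [13] on almost all parameter values. See [9] for sharp rates and [16] for recent work on an unknown input gain. The classical arguments rely on an adaptation gain that never increases. When $\lambda<1$, the covariance matrix $R_t^{-1}$ is multiplied by $1/\lambda$ at each step, and feedback tends to remove the excitation that would compensate for this. The resulting covariance wind-up and bursts have long been documented [3, 7, 2].

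Existing analyses with persistent adaptation avoid this difficulty in one of two ways. Some assume excitation or treat identification alone [12, 11, 5]. Others change the algorithm by variable forgetting, resetting or projection [6, 20, 18]. Meyn and Caines [17] analysed a related first order loop, with a random parameter and its Kalman filter, as a Markov chain. To our knowledge, two questions have remained open for the regulator itself:

1. Is the closed loop stable with a constant forgetting factor and no safeguards?
2. If so, how large are the bursts, and what is the long run performance?

Our starting point is the analysis of ensemble Kalman filters by Tong, Majda and Kelly [22]. They observed that a Kalman update cannot amplify the *observed* part of the state, whatever the covariance matrix is. An observable energy therefore obeys a dissipation inequality, even under covariance inflation. Least squares with forgetting is a Kalman update with multiplicative inflation. Its observable energy is $V_t=(\theta-\theta_t)^TR_t(\theta-\theta_t)$, the parameter error as seen through past regressors, and it satisfies

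$$V_t\le\lambda V_{t-1}+w_t^2,$$

where $w_t$ is the noise.

In [22], the observable energy controls the whole state only if the observation matrix has full rank. Here each observation has rank one and is generated by the loop itself. Two arguments close this gap. First, a large output must add volume to $R_t$, so large outputs cannot be frequent. This kind of counting goes back to Lai and Wei [14]; see also [10, 1]. Second, the input is a *quadratic* function of the latest noise value, and we show that this prevents wind-up even if the plant is not identifiable under ideal feedback. The second argument is the main new ingredient.

Theorem 5.1 answers the first question. For every $\lambda\in(0,1)$ and all large $M$,

$$\sup_t\,\mathbb P\big(|y_t|+|u_t|+|\theta_t|+\|R_t^{-1}\|>M\big)\le e^{-c\log^2M}.$$

Theorem 6.1 shows that this tail cannot be improved, even for bounded noise. Theorem 6.2 shows that, for identifiable plants with $d$ estimated parameters, forgetting raises the output variance by the factor $1+d(1-\lambda)/2+o(1-\lambda)$. Theorem 7.1 uses the controllability method of [22] to prove geometric ergodicity for plants without zeros.

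Section 2 defines the regulator. Section 3 bounds the observable energy, Section 4 rules out wind-up, and Section 5 proves stability. Sections 6 and 7 address the second question, and Section 8 lists what remains open.

## 2. Model setup and basic concepts

### 2.1. The plant

Let $z$ denote the backward shift. The plant is

$$A(z)y_t=B(z)u_{t-\kappa}+\xi_t,\qquad t\ge1, \tag{2.1}$$

where $\kappa\ge1$ is the delay and $A,B$ are unknown real polynomials with $A(0)=1$. As in [4], the leading gain is not estimated. We assume that it is known, and scale the input so that $B(0)=1$. The values $y_t$ for $t\le0$ and $u_t$ for $t<0$ are arbitrary and deterministic. For $t\le0$ we define $\xi_t$ by (2.1).

**Assumption 2.1 (Minimum phase).** $B$ has no zero in the closed unit disc.

**Assumption 2.2 (Nondegenerate noise).** The noise is adapted to a filtration $(\mathcal F_t)_{t\in\mathbb Z}$. There are constants $K_\xi,c_\xi>0$ and an integer $n_0\ge1$ such that, for $t\ge1$, the conditional law of $\xi_t$ given $\mathcal F_{t-1}$ has a density bounded by $K_\xi$, and

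$$\mathbb P(|\xi_t|>M\mid\mathcal F_{t-n_0})\le K_\xi e^{-c_\xi\log^2M},\qquad M\ge1.$$

Both assumptions are in force throughout. The second holds for every nonzero finite moving average of i.i.d. Gaussian or uniform variables, plus any bounded deterministic disturbance. No positive real condition is imposed.

### 2.2. The regulator

Choose any orders $p\ge\max(1,\deg A)$ and $q\ge\deg B+\kappa-1$. Put $d=p+q$ and

$$\varphi_t=(y_t,\dots,y_{t-p+1},u_{t-1},\dots,u_{t-q})^T .$$

Write $1=FA+z^\kappa G$ with $\deg F<\kappa$. Multiplying (2.1) by $F$ gives a vector $\theta\in\mathbb R^d$ such that

$$y_{t+\kappa}=u_t+\theta^T\varphi_t+w_{t+\kappa},\qquad w_t=F(z)\xi_t. \tag{2.2}$$

Let $r_t$, the desired value of $y_{t+\kappa}$, be a bounded deterministic sequence. Starting from any $\theta_0$ and any positive definite $R_0$, the regulator is

$$\begin{aligned}
R_t&=\lambda R_{t-1}+\varphi_{t-\kappa}\varphi_{t-\kappa}^T,\\
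\theta_t&=\theta_{t-1}+R_t^{-1}\varphi_{t-\kappa}\big(y_t-u_{t-\kappa}-\theta_{t-1}^T\varphi_{t-\kappa}\big),\\
u_t&=r_t-\theta_t^T\varphi_t .
\end{aligned} \tag{2.3}$$

Set $\tilde\theta_t=\theta-\theta_t$ and $e_t=\tilde\theta_t^T\varphi_t$. Then

$$y_{t+\kappa}=r_t+e_t+w_{t+\kappa},\qquad t\ge0. \tag{2.4}$$

### 2.3. The size of the closed loop

Let $m=d+2\kappa$ and $x_t=(y_t,\dots,y_{t-m+1},u_{t-1},\dots,u_{t-m})$. This vector contains $\varphi_t,\dots,\varphi_{t-\kappa}$, and $\xi_t,\dots,\xi_{t-\kappa+1}$ are linear functions of it. Since $u_t=-\theta^T\varphi_t+r_t+e_t$, there are a constant matrix $\Phi$ and constant vectors $g,g'$ with

$$x_{t+1}=\Phi x_t+g\,(r_t+e_t)+g'\xi_{t+1}. \tag{2.5}$$

If the last two terms vanish for all $t\ge0$, then $y_t$ is eventually zero by (2.2), and $u_t\to0$ by Assumption 2.1. So $\Phi$ has spectral radius below one. For a suitable norm $|\cdot|_*$ and some $\rho\in(0,1)$, we get

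$$|x_{t+1}|_*\le\rho|x_t|_*+C\,(1+|e_t|+|\xi_{t+1}|). \tag{2.6}$$

We measure the whole system by

$$\mathcal E_t=|x_t|+|\theta_t|+\|R_t\|+\|R_t^{-1}\|\ \ge 2.$$

Fix any $\lambda_0\in(0,1)$, let $\lambda\in[\lambda_0,1)$, and let $N=1/(1-\lambda)$ be the memory length. Constants $c,C$ may depend on the plant, the orders, the noise constants, $\sup|r_t|$, $\lambda_0$, and exponents already chosen. In Sections 3–5 they do not depend on $\lambda$, on time or on the initial data.

We call $M$ *large* if $M\ge(2N)^C$ for a sufficiently large such constant. The time scale attached to $M$ is

$$\tau=\lceil N\log M\rceil,\qquad\text{so that}\qquad M^{-C}\le\lambda^\tau\le M^{-1}.$$

For a starting time $s\ge0$, an integer $K\ge1$ and $\eta\in(0,1]$, define the event

$$\mathcal G(K,\eta)=\{\mathcal E_s\le M,\ \ |\xi_t|\le M^\eta\text{ for }s<t\le s+K\tau\}.$$

## 3. Consequences of observable energy dissipation

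Define the observable energy and the leverage by

$$V_t=\tilde\theta_t^TR_t\tilde\theta_t,\qquad\Lambda_t=\varphi_t^TR_t^{-1}\varphi_t.$$

The Cauchy–Schwarz inequality gives

$$e_t^2\le V_t\Lambda_t,\qquad|\tilde\theta_t|^2\le V_t\|R_t^{-1}\|. \tag{3.1}$$

The next lemma is the discounted form of classical least squares identities [14, 10]. Like the estimates of [22], it needs no information about $R_t$ beyond positivity.

**Lemma 3.1.** Let $\ell_t=\varphi_{t-\kappa}^TR_t^{-1}\varphi_{t-\kappa}$ and $D_t=\log\det(\lambda^{-t}R_t)$. Then $0\le\ell_t<1$ and

$$V_t=\lambda V_{t-1}+w_t^2-(1-\ell_t)\big(\tilde\theta_{t-1}^T\varphi_{t-\kappa}+w_t\big)^2, \tag{3.2}$$

$$D_t-D_{t-1}=-\log(1-\ell_t),\qquad\sum_{t=s}^n\log(1+\Lambda_t)\le\kappa\,(D_{n+\kappa}-D_s). \tag{3.3}$$

*Proof.* The rank one determinant formula gives $\det(\lambda R_{t-1})=(1-\ell_t)\det R_t$. This proves $\ell_t<1$ and the first part of (3.3).

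Put $a=\tilde\theta_{t-1}^T\varphi_{t-\kappa}$. Then $\tilde\theta_t=\tilde\theta_{t-1}-R_t^{-1}\varphi_{t-\kappa}(a+w_t)$, so

$$V_t=\lambda V_{t-1}+a^2-2a(a+w_t)+\ell_t(a+w_t)^2.$$

This is (3.2).

Finally, $\lambda^{-\kappa}R_{t+\kappa}\succeq R_t+\varphi_t\varphi_t^T$, so $\log(1+\Lambda_t)\le D_{t+\kappa}-D_t$. Sum over $t$ and use that $D_t$ is nondecreasing. ∎

These identities already limit the growth of the loop over a window of length $K\tau$.

**Lemma 3.2.** For every $K$ there is an integer $K^*$ such that, for large $M$, the following bounds hold on $\mathcal G(K,1)$:

$$V_t\le M^4\ \text{ and }\ \mathcal E_t\le M^{K^*}\quad(s\le t\le s+K\tau),\qquad\sum_{t=s}^{s+K\tau}\log(1+\Lambda_t)\le K^*\log M .$$

*Proof.* We have $V_s\le CM^3$, and $|w_t|\le CM$ in the window. So (3.2) gives $V_t\le M^4$. Also $R_t\succeq\lambda^{K\tau}M^{-1}I$. Hence $\|R_t^{-1}\|$ and $|\tilde\theta_t|$ are at most $M^{CK}$. By (2.6), there is $a\ge5$, depending on $K$, such that

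$$|x_{t+1}|_*\le M^a\max(1,|x_t|_*). \tag{3.4}$$

Suppose that $b\ge1$, $n\le s+K\tau$ and $|x_t|_*\le M^b$ for $s\le t\le n$. Then $\|R_{n+\kappa}\|\le M^{2b+2}$, and (3.3) gives

$$\sum_{t=s}^n\log(1+\Lambda_t)\le\kappa\,(2db+CK)\log M. \tag{3.5}$$

For $i\ge1$, let $t_i$ be the first $t\ge s$ with $|x_{t+1}|_*>M^{ia}$. Suppose $t_J<s+K\tau$. By (3.4), $t_1<\dots<t_J$. Since $|x_{t_i}|_*\le M^{ia}$, inequality (2.6) forces $|e_{t_i}|\ge cM^{ia}$. By (3.1),

$$\Lambda_{t_i}\ge cM^{2ia-4}\ge M^{ia}.$$

Now apply (3.5) with $n=t_J$ and $b=Ja$. It gives $aJ^2/2\le\kappa(2dJa+CK)$, which bounds $J$ independently of $M$. Thus $|x_t|$ is at most a fixed power of $M$ throughout the window. The same then holds for $\|R_t\|$, and (3.5) bounds the sum. ∎

## 4. Self-excitation of the estimator

To turn Lemma 3.2 into a contraction, we must replace the bound $\|R_t^{-1}\|\le M^{CK}$ by an arbitrarily small power of $M$. A small eigenvalue of $R_t$ means that the signals nearly satisfy a fixed linear relation for a long time. We show that this is very unlikely.

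The passage from regressors to a filtered relation is in the spirit of [15]. Combining conditional small ball bounds with a net is a familiar technique; see [21].

### 4.1. A small ball estimate

Let $h$ be the first coordinate vector of $\mathbb R^d$. Since $p\ge1$, the vector $\varphi_t-h\xi_t$ is $\mathcal F_{t-1}$-measurable. By (2.3), so is $\tilde\theta_t+R_t^{-1}\varphi_{t-\kappa}\xi_t$. Therefore $e_t$ is a polynomial of degree at most two in $\xi_t$, with $\mathcal F_{t-1}$-measurable coefficients. The coefficient of $\xi_t^2$ is $-\chi_t$, where

$$\chi_t=h^TR_t^{-1}\varphi_{t-\kappa}=\frac{h^TR_{t-1}^{-1}\varphi_{t-\kappa}}{\lambda+\varphi_{t-\kappa}^TR_{t-1}^{-1}\varphi_{t-\kappa}}. \tag{4.1}$$

**Lemma 4.1.** For $t>\kappa$, $H\ge1$ and $\omega>0$,

$$\mathbb P\big(|\chi_t|<\omega,\ \Lambda_{t-\kappa}\le H,\ h^TR_{t-1}h\le H\ \big|\ \mathcal F_{t-\kappa-1}\big)\le CH^2\omega .$$

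*Proof.* Since $R_{t-1}\succeq\lambda^{\kappa-1}R_{t-\kappa}$, the denominator in (4.1) is at most $CH$ on this event. The matrix $R_{t-1}$ is $\mathcal F_{t-\kappa-1}$-measurable. So, given $\mathcal F_{t-\kappa-1}$, the numerator is an affine function of $\xi_{t-\kappa}$ with slope

$$h^TR_{t-1}^{-1}h\ge(h^TR_{t-1}h)^{-1}\ge1/H.$$

The event therefore confines $\xi_{t-\kappa}$ to an interval of length $CH^2\omega$. ∎

Let $\nu=2(d+\kappa)$, and list the recent errors and noise values in the following order:

$$\zeta_t=(e_t,\xi_t,e_{t-1},\xi_{t-1},\dots,e_{t-d-\kappa+1},\xi_{t-d-\kappa+1})\in\mathbb R^\nu.$$

Let $\mathcal Q_t(H)$ be the event that $|e_k|$, $|\xi_k|$, $\Lambda_k$ and $h^TR_kh$ are at most $H$ for all $t-m<k\le t$.

**Lemma 4.2.** Let $t\ge m$, $H\ge1$ and $\varepsilon>0$. For deterministic $a_0\in\mathbb R$ and $a\in\mathbb R^\nu$ with $\max_{1\le i\le\nu}|a_i|=1$,

$$\mathbb P\big(\mathcal Q_t(H),\ |a^T\zeta_t-a_0|\le\varepsilon\ \big|\ \mathcal F_{t-m}\big)\le CH^2\varepsilon^{1/(3\nu)} .$$

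If $a^T\zeta_t$ involves only the $\xi_k$, the same bound holds with $\mathcal Q_t(H)$ replaced by its conditions on the $\xi_k$ alone.

*Proof.* We may assume $\varepsilon<1$. Put $\omega=\varepsilon^{1/(3\nu)}$, and let $i\ge1$ be the least index with $|a_i|\ge\omega^{3(\nu-i)}$. Then $\varepsilon\le\omega^3|a_i|$, and $|a_j|\le\omega^3|a_i|$ for $1\le j<i$. On the event in question,

$$\Big|\zeta_{t,i}+\sum_{j>i}\frac{a_j}{a_i}\zeta_{t,j}-\frac{a_0}{a_i}\Big|\le\nu H\omega^3. \tag{4.2}$$

Suppose $\zeta_{t,i}=\xi_k$. All other terms in (4.2) are then $\mathcal F_{k-1}$-measurable, so the probability is at most $CH\omega^3$. This also proves the last assertion.

Suppose instead $\zeta_{t,i}=e_k$. Given $\mathcal F_{k-1}$, the expression in (4.2) is a quadratic in $\xi_k$ with leading coefficient $-\chi_k$. By Lemma A.1, the probability that (4.2) holds and $|\chi_k|\ge\omega$ is at most $CH^{1/2}\omega$. Lemma 4.1 covers the case $|\chi_k|<\omega$. ∎

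### 4.2. Absence of wind-up

Lemma 4.2 weakens when the discounted output energy $h^TR_th$ is large, as it is after a burst. In that case we show that the burst itself supplies the missing excitation.

Let $K_1$ be the exponent $K^*$ of Lemma 3.2 for $K=1$, and put $K_0=2K_1+7$. If $N\le M^\eta$, then (3.2) and the bound $V_{s+\kappa}\le M^4$ show that, on $\mathcal G(K,\eta)$,

$$V_t\le CM^{3\eta}\qquad\text{for }s+5\tau\le t\le s+K\tau. \tag{4.3}$$

**Proposition 4.3.** Let $K\ge K_0$ and $\delta\in(0,1]$. Set $\gamma=\delta/(200\nu)$ and $\eta=\gamma/(20\nu)$. For large $M$ and $s+K_0\tau\le n\le s+K\tau$,

$$\mathbb P\big(\mathcal G(K,\eta),\ \|R_n^{-1}\|>M^\delta\ \big|\ \mathcal F_s\big)\le e^{-c\log^2M}.$$

*Proof.* We work on the stated event. Since $M$ is large, $N\le M^\eta$ and $m+\kappa\le\tau\le M^{2\eta}$.

*Step 1: an approximate linear relation.* Choose a unit vector $v$ with $v^TR_nv<M^{-\delta}$, and write $v^T\varphi_t=v_y(z)y_t+v_u(z)u_{t-1}$. By (2.1),

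$$z^{\kappa-1}B(z)\,v^T\varphi_t=\alpha(z)y_t-\beta(z)\xi_t,\qquad\alpha=z^{\kappa-1}Bv_y+Av_u,\quad\beta=v_u .$$

Both polynomials have degree less than $d$, and the linear map $v\mapsto(\alpha,\beta)$ is injective. After multiplying by a bounded factor, we may assume $|\alpha|+|\beta|=1$, where $|\cdot|$ is the Euclidean norm of the coefficients. Put $\psi_t=\alpha(z)y_t-\beta(z)\xi_t$.

Let $L=\lfloor b\log M\rfloor$, where the constant $b\in(0,1]$ is chosen so that $\lambda_0^{-L}\le M^{\delta/2}$. Let $\mathcal I$ be the set of integers in $(n-\kappa-L,\,n-\kappa]$. Since

$$R_n\succeq\sum_{k=s+1}^{n-\kappa}\lambda^{n-\kappa-k}\varphi_k\varphi_k^T,$$

we obtain

$$\sum_{k=s+d+1}^{t}\lambda^{t-k}\psi_k^2\le CM^{-\delta/2}\qquad\text{for every }t\in\mathcal I. \tag{4.4}$$

In particular $|\psi_t|\le CM^{-\delta/4}$ on $\mathcal I$. Note also that $t-m\ge s+(2K_1+5)\tau$ for $t\in\mathcal I$.

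*Step 2: quiet times.* Call $t\in\mathcal I$ *quiet* if $\Lambda_k\le M^\eta$ for all $t-m<k\le t$. By Lemma 3.2, at most $mK^*/\eta$ times in $\mathcal I$ are not quiet. At a quiet time, (3.1), (4.3) and (2.4) give

$$|e_k|\le CM^{2\eta}\quad(t-m<k\le t),\qquad|y_k|\le CM^{2\eta}\quad(t-d<k\le t). \tag{4.5}$$

*Step 3: if $|\alpha|>M^{-\gamma}$, then $\mathcal Q_t(M^{5\gamma})$ holds at every quiet $t$.* Let $Y_k=\lambda^{(t-k)/2}y_k$ for $s<k\le t$, and $Y_k=0$ otherwise. Let $\bar\alpha_j=\lambda^{-j/2}\alpha_j$. The entries of the convolution $\bar\alpha*Y$ fall into three groups.

- For $s+d<k\le t$, the entry is $\lambda^{(t-k)/2}(\psi_k+\beta(z)\xi_k)$. By (4.4), these entries have total $\ell^2$ norm at most $CM^{2\eta}$.
- For $s<k\le s+d$, Lemma 3.2 bounds the entry by $C\lambda^{(t-s-d)/2}M^{K_1}\le C$.
- For $k>t$, fewer than $d$ entries are nonzero. By (4.5), each is at most $CM^{2\eta}$.

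Lemma A.2 now gives

$$\|Y\|_2\le C(K\tau)^dM^{\gamma+2\eta}\le M^{2\gamma}.$$

For $t-m<k\le t$ we have

$$h^TR_kh=\lambda^{k-s}h^TR_sh+\sum_{i=s+1}^k\lambda^{k-i}y_{i-\kappa}^2\le C\big(1+\|Y\|_2^2\big)\le M^{5\gamma}.$$

Together with Step 2, this proves the claim.

*Step 4: a net.* Fix an $M^{-1}$-net of the set $\{|\alpha|+|\beta|=1\}$ with at most $M^C$ points. Let $(\alpha',\beta')$ be a net point within $M^{-1}$ of $(\alpha,\beta)$.

If $|\alpha|\le M^{-\gamma}$, then $|\beta'|\ge1/2$. By (4.4) and (4.5), every quiet $t$ satisfies

$$|\beta'(z)\xi_t|\le M^{-\gamma/2}\quad\text{and}\quad|\xi_k|\le M^\eta\ \text{ for }t-m<k\le t. \tag{4.6}$$

If $|\alpha|>M^{-\gamma}$, then every quiet $t$ satisfies

$$|\alpha'(z)y_t-\beta'(z)\xi_t|\le M^{-\delta/5}\quad\text{and}\quad\mathcal Q_t(M^{5\gamma}). \tag{4.7}$$

By (2.4), the expression in (4.7) equals

$$\alpha'(z)e_{t-\kappa}+(\alpha'F-\beta')(z)\xi_t+\alpha'(z)r_{t-\kappa}.$$

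This is an affine function of $\zeta_t$ whose linear part has norm at least $c$.

*Step 5: the union bound.* For a fixed net point, with $|\beta'|\ge1/2$ in the first case, the events (4.6) and (4.7) belong to $\mathcal F_t$. By Lemma 4.2, their conditional probabilities given $\mathcal F_{t-m}$ are at most

$$CM^{2\eta-\gamma/(6\nu)}\qquad\text{and}\qquad CM^{10\gamma-\delta/(15\nu)},$$

respectively. Both are at most $M^{-\eta}$.

Fix $\lfloor L/m\rfloor$ times in $\mathcal I$, spaced $m$ apart. At least $L/(2m)$ of them are quiet. Sum over the two cases, the net points and the possible sets of quiet times. Successive conditioning bounds the total probability by

$$2\,M^C\,2^L\,M^{-\eta L/(2m)}\le e^{-c\log^2M}.\qquad∎$$

## 5. Stability of the regulator

**Theorem 5.1.** Under Assumptions 2.1 and 2.2, there are $c,C>0$ such that the following holds for every $\lambda\in[\lambda_0,1)$ and all initial data.

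1. If $M\ge(2N)^C$, and either $M\ge\mathcal E_0^C$ or $t\ge CN\log\mathcal E_0$, then
$$\mathbb P(\mathcal E_t>M)\le e^{-c\log^2M}.$$
2. For every $k\ge1$,
$$\sup_t\mathbb E\,\mathcal E_t^k<\infty,\qquad\text{and}\qquad\sup_T\frac1T\sum_{t=1}^T\mathcal E_t^k<\infty\quad\text{a.s.}$$

Since $\lambda_0$ is arbitrary, the theorem covers every forgetting factor. Part 1 also shows that a bad initial state is absorbed within $CN\log\mathcal E_0$ steps. The proof rests on a contraction over one window.

**Proposition 5.2.** There is an integer $K$ such that, with $T(M)=K\tau$, for large $M$ and all $s\ge0$, the event

$$\{\mathcal E_s\le M\}\cap\Big\{\max_{s\le t\le s+T(M)}\mathcal E_t>M^{K^*}\ \text{ or }\ \mathcal E_{s+T(M)}>M^{1/2}\Big\}$$

has conditional probability at most $e^{-c\log^2M}$ given $\mathcal F_{s-n_0}$.

*Proof.* The constants are chosen in the following order. Let $K_2$ be the exponent of Lemma 3.2 for $K_0$. Take an integer $K_3\ge(K_2+1)/\log(1/\rho)$, and set

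$$K=K_0+K_3+2K_2+3,\qquad J=20K^*,\qquad\delta=\frac1{40J}.$$

Let $\eta$ be given by Proposition 4.3, and put $t_0=s+K_0\tau$.

Apply Assumption 2.2 and Proposition 4.3, with a union bound over at most $M$ times. Outside an event of conditional probability $e^{-c\log^2M}$, the inequality $\mathcal E_s\le M$ implies both $\mathcal G(K,\eta)$ and

$$\|R_t^{-1}\|\le M^\delta\qquad\text{for }t_0\le t\le s+K\tau .$$

The rest of the argument is deterministic. Lemma 3.2 bounds the maximum and gives $\mathcal E_{t_0}\le M^{K_2}$. For $t\ge t_0$ in the window, (4.3) and (3.1) give $V_t\le M^\delta$ and $|\tilde\theta_t|\le M^\delta$.

At most $J$ times in the window have $\Lambda_t>M^{1/20}$. At these times we use $|e_t|\le CM^\delta|x_t|_*$. At all other times $t\ge t_0$, we have $|e_t|\le M^{1/20}$ by (3.1). Iterating (2.6) yields

$$|x_t|_*\le CM^{J\delta}\big(\rho^{t-t_0}M^{K_2}+M^{1/20}\big).$$

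So $|x_t|\le M^{K_2+1}$ for $t\ge t_0$, and $|x_t|\le M^{1/10}$ for $t\ge t_1:=t_0+K_3\tau$. It follows that $\|R_{t_1}\|\le M^{2K_2+3}$, and then that $\|R_{s+K\tau}\|\le1+NM^{1/5}$. Adding the four terms gives $\mathcal E_{s+K\tau}\le M^{1/2}$. ∎

*Proof of Theorem 5.1.* Define

$$\mathcal B_t(M)=\begin{cases}\{\mathcal E_t>M,\ \mathcal E_{t-T(M^2)}\le M^2\},&t\ge T(M^2),\\[2pt] \{\mathcal E_t>M\},&0\le t<T(M^2).\end{cases}$$

We claim that, for large $M$,

$$\mathbb P\big(\mathcal B_t(M)\mid\mathcal F_{t-T(M^2)-n_0}\big)\le e^{-c\log^2M}, \tag{5.1}$$

provided in the second case that $M\ge\mathcal E_0^{K^*}$. The first case is Proposition 5.2 at level $M^2$. In the second case, cover $[0,t]$ by $2K^*$ consecutive windows at level $M^{1/K^*}$ and apply the proposition to each.

Let $M_j=M^{2^j}$, $t_0=t$ and $t_{j+1}=t_j-T(M_{j+1})$. Let $J$ be the first index with $t_J<T(M_{J+1})$. Then

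$$\{\mathcal E_t>M\}\subset\bigcup_{j=0}^J\mathcal B_{t_j}(M_j). \tag{5.2}$$

We have $t\le\sum_{j=1}^{J+1}T(M_j)\le CN\log M_J$. So, if the constant in part 1 is large enough, either alternative there ensures $M_J\ge\mathcal E_0^{K^*}$. Summing (5.1) over $j$ proves part 1. The moment bounds follow by integration.

For the time averages, fix a large $M\ge\mathcal E_0^{K^*}$ and put

$$f_j=\sup_T\ \frac1T\,\#\{1\le t\le T:\ \mathcal B_t(M_j)\text{ occurs}\}.$$

The time shifts in (5.2) do not depend on $t$, and $\mathcal B_0(M_j)$ is empty. Hence the fraction of times $t\le T$ with $\mathcal E_t>M_i$ is at most $\sum_{j\ge i}f_j$. Therefore

$$\sup_T\frac1T\sum_{t=1}^T\mathcal E_t^k\le M^k+\sum_{j\ge0}(j+1)M_{j+1}^kf_j .$$

By (5.1) and Lemma A.3, $\mathbb Ef_j\le C\,(T(M_{j+1})+n_0)\,e^{-c\log^2M_j}$. So the right side has finite expectation. ∎

**Remark 5.3.** Some noise must reach the regressor. If $p=0$ or $\xi\equiv0$, then zero initial signals and $r\equiv0$ give $\varphi_t\equiv0$ and $R_t^{-1}=\lambda^{-t}R_0^{-1}$.

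## 6. Bursts and the cost of forgetting

From now on $\kappa=1$, $r\equiv0$ and the noise is i.i.d. Thus $y_{t+1}=e_t+\xi_{t+1}$. The loop is homogeneous: multiplying $\xi$ and $x$ by a constant, and $R$ by its square, maps solutions to solutions and leaves $\theta_t$ unchanged.

### 6.1. Sharpness of the tail bound

**Theorem 6.1.** Suppose that the noise density is bounded below near the origin. For each $\lambda\in(0,1)$ there is $C$ such that, for all sufficiently large $M$,

$$\liminf_{t\to\infty}\mathbb P(|y_t|>M)\ge e^{-C\log^2M}.$$

*Proof.* Constants may depend on $\lambda$ here. For small $\varepsilon>0$ and large $t$, put $n=t-2$ and $s=n-\lceil C_1\log(1/\varepsilon)\rceil$. Let $\mathbb Q$ be the law obtained by making $\xi_{s+1},\dots,\xi_n$ uniform on $[-\varepsilon,\varepsilon]$. Then $\mathbb P\ge(c\varepsilon)^{n-s}\,\mathbb Q$.

Under $\mathbb Q$, the process $(x_k/\varepsilon,\theta_k,R_k/\varepsilon^2)$, $s\le k\le n$, is the regulator driven by uniform noise on $[-1,1]$. Its size $\mathcal E'_k$ satisfies $\mathcal E'_s\le\mathcal E_s/\varepsilon^2$. Apply Theorem 5.1 to the original process up to time $s$, and then to the rescaled process. If $C_1$ is large enough, there is $H$, independent of $\varepsilon$, with $\mathbb Q(\mathcal E_n'\le H)\ge3/4$.

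For the rescaled process, the coefficient (4.1) at time $n+1$ is $\varepsilon\chi_{n+1}$. Lemma 4.1 therefore gives $\omega>0$, independent of $\varepsilon$, with

$$\mathbb Q(|\chi_{n+1}|\ge\omega/\varepsilon)\ge1/2 .$$

Given the noise up to time $n$ and $\xi_{n+2}$, the output $y_t=e_{n+1}+\xi_{n+2}$ is a quadratic in $\xi_{n+1}$ with leading coefficient $-\chi_{n+1}$. Take $\varepsilon=c/M$ with $c$ small. Lemma A.1 then gives $\mathbb Q(|y_t|>M)\ge1/4$, and the comparison of $\mathbb P$ with $\mathbb Q$ finishes the proof. ∎

### 6.2. The output variance

Let $x_t^\circ$ and $\varphi_t^\circ$ belong to the ideal loop, which starts at rest, uses $u_t=-\theta^T\varphi_t$, and is driven by the same noise. Call the plant *identifiable* if the limiting covariance $\Gamma$ of $\varphi^\circ_t$ is nonsingular. This always holds when $q=0$. The constant in the next theorem is the one known for open loop estimation [11].

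**Theorem 6.2.** Let the plant be identifiable and the noise be $\mathcal N(0,\sigma^2)$. For all initial data, every limit point of $T^{-1}\sum_{t=1}^T\mathbb Ey_t^2$ as $T\to\infty$ equals

$$\sigma^2\Big(1+\frac d2(1-\lambda)+o(1-\lambda)\Big)\qquad\text{as }\lambda\to1.$$

*Proof.* By homogeneity, take $\sigma=1$. Say that a statement about time $t$ holds *with high probability* if, for each $k$, it fails with probability $O(N^{-k})$, uniformly in $t\ge t_0(\lambda,\mathcal E_0)$. Such statements may be used at polynomially many times at once.

By Theorem 5.1, $\mathcal E_t\le N^C$ with high probability, and for $t\ge t_0$ each moment of $\mathcal E_t$ is polynomially bounded in $N$. Exceptional events therefore contribute $o(1/N)$ to all expectations below.

*Step 1: the observable energy.* Put $a_t=\ell_{t+1}=\Lambda_t/(\lambda+\Lambda_t)$, which is $\mathcal F_t$-measurable. Identity (3.2) reads

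$$V_{t+1}+(1-a_t)e_t^2=\lambda V_t+Z_{t+1},\qquad Z_{t+1}=a_t\xi_{t+1}^2-2(1-a_t)e_t\xi_{t+1}. \tag{6.1}$$

For $0\le b\le1/8$, a Gaussian integral gives

$$\mathbb E\big(e^{bZ_{k+1}}\mid\mathcal F_k\big)\le\exp\big(2ba_k+\tfrac b2(1-a_k)e_k^2\big).$$

Let $s=t-\lceil CN\log N\rceil$. With high probability, $\lambda^{t-s}V_s\le1$ and, by (3.3), $\sum_{k=s}^{t-1}a_k\le D_t-D_s\le C\log N$. Use the exponential bound with $b=\lambda^{t-1-k}/8$ and apply Markov's inequality. With high probability,

$$V_t+\frac12\sum_{k=s}^{t-1}\lambda^{t-1-k}(1-a_k)e_k^2\le C\log^2N. \tag{6.2}$$

*Step 2: excitation.* The statements in this step and the next hold with high probability. By (3.3), only a bounded number of $k\in[t-N,t)$ have $\Lambda_k>N^{1/2}$. So some subinterval of length at least $cN$ contains none of them. On that subinterval, (6.2) gives $\sum e_k^2\le CN^{1/2}\log^2N$. By (2.5), the same bound holds for $\sum|\varphi_k-\varphi_k^\circ|^2$ over its second half.

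The process $\varphi^\circ$ is Gaussian with exponentially decaying correlations. By the moment bounds for Gaussian quadratic forms, the average of $\varphi^\circ_k\varphi_k^{\circ T}$ is $\Gamma+O(N^{-1/3})$ over every subinterval of $[t-N,t)$ of length at least $cN/2$. The same holds for the average with weights $\lambda^{t-1-k}/N$. Hence $R_t\succeq cNI$.

*Step 3: comparison with the ideal loop.* Now (6.2) gives $|\tilde\theta_t|\le CN^{-1/2}\log N$. Also $|x_t^\circ|\le\log N$. Inserting both bounds in (2.5), we obtain in turn

$$|x_t-x_t^\circ|\le\frac{C\log^2N}{\sqrt N},\qquad\frac{R_t}N=\Gamma+O(N^{-1/3}),\qquad a_t+|\theta_{t+1}-\theta_t|\le\frac{C\log^2N}N. \tag{6.3}$$

*Step 4: the energy balance.* Let $j=\lceil\log^2N\rceil$, and let $\varphi^\flat_t$ be the part of $\varphi_t^\circ$ generated by the last $j$ noise values. It is independent of $\tilde\theta_{t-j}$ and has covariance $\Gamma+o(1/N)$. By (6.3), with high probability,

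$$e_t=\tilde\theta_{t-j}^T\varphi_t^\flat+O(N^{-1}\log^5N).$$

Using (6.3) once more,

$$\mathbb Ee_t^2=\mathbb E\,\tilde\theta_{t-j}^T\Gamma\tilde\theta_{t-j}+o(1/N)=\mathbb EV_t/N+o(1/N). \tag{6.4}$$

Write $\langle\cdot\rangle$ for limits of time averages of expectations along a common subsequence. By Theorem 5.1, $\mathbb EV_T$ and $\mathbb E|\log\det R_T|$ are bounded in $T$. Averaging (6.1) and (3.3) therefore gives

$$\langle V\rangle/N+\langle(1-a)e^2\rangle=\langle a\rangle,\qquad\langle-\log(1-a)\rangle=d\log(1/\lambda).$$

By (6.3), $\langle a\rangle=d/N+o(1/N)$ and $\langle ae^2\rangle=o(1/N)$. With (6.4), this yields $2\langle e^2\rangle=d/N+o(1/N)$. Finally, $\mathbb Ey_{t+1}^2=1+\mathbb Ee_t^2$. ∎

## 7. Geometric ergodicity for plants without zeros

In addition to the conventions of Section 6, let $B=1$ and $q=0$, and let the noise be $\mathcal N(0,\sigma^2)$. Then $X_t=(\varphi_t,\theta_t,R_t)$ is a Markov chain. As in [22], one step consists of a random draw followed by a deterministic map. The next output $y$ is drawn from a positive continuous density, and the state $(\varphi,\vartheta,R)$ becomes

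$$\varphi'=(y,\varphi^{(1)},\dots,\varphi^{(p-1)}),\qquad R'=\lambda R+\varphi\varphi^T,\qquad\vartheta'=\vartheta+y\,(R')^{-1}\varphi. \tag{7.1}$$

This map multiplies each of the quantities

$$R^{(i,j)}-\lambda R^{(i+1,j+1)}-\varphi^{(i+1)}\varphi^{(j+1)},\qquad1\le i,j<p,$$

by $\lambda$. Convergence in total variation is therefore possible only on the invariant set $\mathcal X$ where they all vanish. On $\mathcal X$ we use $\varphi$, $\vartheta$ and the first row of $R$ as coordinates, which identifies $\mathcal X$ with an open subset of $\mathbb R^{3p}$. Put

$$\mathcal E(X)=|\varphi|+|\vartheta|+\|R\|+\|R^{-1}\|.$$

**Theorem 7.1.** For every $\lambda\in(0,1)$, the chain on $\mathcal X$ has a unique invariant law $\pi$. There are $C<\infty$ and $\varrho<1$ such that its kernel $P$ satisfies

$$\|P^t(X,\cdot)-\pi\|_{TV}\le C\,\mathcal E(X)\,\varrho^t.$$

*Proof.* We use [19, Theorem 19.1.3]. For a $\psi$-irreducible aperiodic chain and a function $\mathcal E\ge1$, it gives this conclusion provided that

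$$P^{n(X)}\mathcal E(X)\le\beta^{n(X)}\big(\mathcal E(X)+b\,\mathbf 1_{\mathcal C}(X)\big). \tag{7.2}$$

Here $n(X)\ge1$ is a measurable integer valued function, $\beta<1$, $b<\infty$, and $\mathcal C$ is a petite set on which $\mathcal E$ is bounded.

*Step 1: drift.* Set the entries of $x_0$ outside $\varphi_0$ to zero, since they do not affect the chain. Let $n(X)=\lceil CN\log\mathcal E(X)\rceil$. By Theorem 5.1, $P^{n(X)}\mathcal E(X)\le C_1$ for all $X$, with $C_1$ depending on $\lambda$. Choose $\beta<1$ with $\beta^{n(X)}\ge\mathcal E(X)^{-1/2}$. Then (7.2) holds with $b=C_1^2$ and the compact set $\mathcal C=\{\mathcal E\le C_1^2\}$.

*Step 2: a reachable point.* Let $h_1,\dots,h_p$ be the coordinate vectors. Call the output block $(1,0,\dots,0)$ of length $2p+1$ a *pulse*. By (7.1), a pulse maps

$$(0,\vartheta,R)\mapsto(0,\vartheta,\lambda^{2p+1}R+R_*),$$

where $R_*$ is a fixed positive diagonal matrix. Put $X_*=(0,0,R_*)$.

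From any state, a long run of zeros followed by a pulse gives $\varphi=0$, leaves $\vartheta$ unchanged, and brings $R$ arbitrarily close to $R_*$. Next, start from $(0,\vartheta,R_*)$ and replace the zero that comes $j\le p$ steps after the $1$ by a free value. This shifts $\vartheta$ by any desired multiple of $h_j$ and again ends with $\varphi=0$.

Alternating these two operations brings the state arbitrarily close to $X_*$. The last run of zeros can have any sufficiently large length. So, for each neighbourhood $U$ of $X_*$ and each $X$, we have $P^n(X,U)>0$ for all large $n$.

*Step 3: the intermediate point.* Start at $X_*$ and apply two pulses followed by $p$ zeros, for a total of $n=5p+2$ outputs. Along this path $R_k$ is diagonal, and at every step either $y$ or $\varphi$ vanishes in (7.1). We compute the first order effect of each output on the final coordinates.

- The last $p$ outputs change only $\varphi$, and they span its directions.
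- The height of a pulse changes only $R^{(1,1)}$.
- Consider the output at time $k$, lying $j\le p$ steps after a $1$. It changes $\vartheta^{(j)}$ at rate $1/R_k^{(j,j)}$. If $j<p$, it also changes $R^{(1,j+1)}$ at rate $\lambda^{n-k-1}$. It changes nothing else.

In the last case, the ratio of the two rates is $\lambda^{1-n}/(\lambda^{-k}R_k^{(j,j)})$. This is strictly smaller for the second pulse than for the first. The two variations are therefore independent, and the Jacobian has full rank $3p$.

By the inverse function theorem and a change of variables, as in [22, Section 5.1], there is a neighbourhood $U$ of $X_*$ from which $P^n$ dominates a fixed multiple of Lebesgue measure on a fixed open set. Together with Step 2, this makes the chain $\psi$-irreducible and aperiodic. Since $P^k(\cdot,U)$ is lower semicontinuous for each $k$, every compact set is petite. The criterion (7.2) now applies. ∎

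## 8. Conclusion and discussion

The self-tuning regulator with a constant forgetting factor is stable without projection, resetting or probing. The observable energy allows only a bounded number of harmful steps in each window. The amplification at those steps is small, because the estimator and the bursts themselves keep the covariance under control. Bursts still occur, with a tail of order $\exp(-c\log^2M)$ up to the constant in the exponent.

Three problems remain. First, we assumed that the leading gain is known; if it is estimated, the control law divides by a random quantity. Second, Theorem 5.1 describes recovery after an abrupt change of the plant, but it does not cover parameters that drift forever. Third, we proved ergodicity only for plants without zeros. In general the state satisfies further algebraic constraints, and a different intermediate point is needed.

## Appendix A. Elementary lemmas

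**Lemma A.1.** If $f$ is a real quadratic with leading coefficient $\chi\ne0$, then $\{|f|\le\varepsilon\}$ has Lebesgue measure at most $4\sqrt{\varepsilon/|\chi|}$.

*Proof.* Each point of the set lies within $\sqrt{\varepsilon/|\chi|}$ of one of the two complex roots. ∎

**Lemma A.2.** Let $\alpha$ be a polynomial of degree at most $d$, and let $Y$ be a sequence supported on $n$ consecutive integers. Then

$$\|\alpha*Y\|_2\ge c_d\,n^{-d}\,|\alpha|\,\|Y\|_2 .$$

*Proof.* Write $\alpha(z)=a\prod_i(z-z_i)$, so that $|\alpha|\le|a|\prod_i(1+|z_i|)$. Remove from the unit circle an arc of normalized length $1/(2nd)$ centred at the argument of each $z_i$. On the remaining set, $|z-z_i|\ge c(1+|z_i|)/(nd)$, and hence $|\alpha(z)|\ge c_dn^{-d}|\alpha|$.

The Fourier transform of $Y$ satisfies $|\hat Y|^2\le n\|Y\|_2^2$. So the removed arcs carry at most half of $\int|\hat Y|^2=\|Y\|_2^2$. Parseval's identity completes the proof. ∎

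**Lemma A.3.** If $\mathcal B_t\in\mathcal F_t$ and $\mathbb P(\mathcal B_t\mid\mathcal F_{t-n})\le\varepsilon\le1$ for all $t\ge1$, then

$$\mathbb E\sup_T\frac1T\sum_{t=1}^T\mathbf 1_{\mathcal B_t}\le Cn\sqrt\varepsilon .$$

*Proof.* Treat each residue class modulo $n$ separately. In one class, the $j$th indicator is at most $\varepsilon+\Delta_j$, where the $\Delta_j$ are martingale differences with $\mathbb E\Delta_j^2\le\varepsilon$. Summation by parts gives

$$\sup_J\frac1J\Big|\sum_{j\le J}\Delta_j\Big|\le2\sup_J\Big|\sum_{j\le J}\frac{\Delta_j}j\Big|.$$

By Doob's inequality, the right side has expectation at most $C\sqrt\varepsilon$. ∎
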